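\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Reifenberg's theorem for cones in $\R^n$,\\ with the optimal H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2008 David, De Pauw and Toro showed that a subset of $\R^3$ which is $\e$-close to a minimal cone in every ball is locally the image of such a cone by a bi-H\"older map of exponent $1-C\e$. We obtain the optimal exponent $1-C\e^2$, and a bi-Lipschitz map when the errors are square summable. Both results hold in $\R^n$ for every finite family of polyhedral cones, and more generally of subanalytic cones that are locally diffeomorphic to their tangent cones. The quadratic bound fails for some compact infinite families. We also prove a Reifenberg theorem for every class of models that is stable in the Lipschitz sense.
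\end{abstract}

\section{Introduction}

Reifenberg's topological disk theorem comes from his 1960 work on the Plateau problem \cite{R}. It says that a closed set which stays close to a $d$-plane in every ball is locally a bi-H\"older image of a $d$-dimensional disk. Closeness is measured by
\[
D_{x,r}(E,F)=\frac1r\max\Big\{\sup_{z\in E\cap B(x,r)}\dist(z,F),\ \sup_{z\in F\cap B(x,r)}\dist(z,E)\Big\},
\]
where balls are open, $\sup\emptyset=0$ and $\dist(z,\emptyset)=+\infty$. Toro \cite{To}, and later David and Toro \cite{DT}, showed that the distortion of the parameterization is governed by the squares of the errors, and obtained bi-Lipschitz maps when these squares are summable.

In 2008 David, De Pauw and Toro \cite{DDT} replaced planes with the two-dimensional minimal cones of $\R^3$, and indicated an extension to cones of a similar shape in $\R^n$. When the errors are at most $\e$, their H\"older exponent is $1-C\e$. Recently Liang and Zhang \cite{LZ} obtained the same exponent for finite families of cones over simplicial complexes of pure dimension that satisfy a non-flatness condition. For wider classes of models there are decompositions and dimension bounds \cite{BL,BET}, which do not provide parameterizations. For unions of parallel planes there is a multivalued parameterization \cite{Z}.

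Here we improve the exponent to $1-C\e^2$, and we allow the cones to be curved. A \emph{cone} is a closed set $K\subset\R^n$, possibly empty, with $tK=K$ for all $t>0$. We say that a map $\varphi$ \emph{takes $X$ to $Y$ on $U$} if, for $x\in U$, we have $x\in X$ exactly when $\varphi(x)\in Y$.

\begin{defn}
A cone $K$ is \emph{smoothly conical} if for each $z\in\R^n$ there are a cone $K'$ and a $C^\infty$ diffeomorphism $\Phi$, from a ball centered at $0$ onto a neighborhood of $z=\Phi(0)$, that takes $K'$ to $K$. It is \emph{tame} if it is also subanalytic.
\end{defn}

All \emph{polyhedral} cones, that is, finite unions of convex polyhedral cones of any dimensions, are tame. So are the cones over compact real-analytic submanifolds of the sphere, such as the Simons cone and all other minimal cones with smooth embedded links. Products of tame cones are tame. Our main result is the following.

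\begin{theorem}\label{main}
Let $\cK$ be a finite family of tame cones in $\R^n$, and let $0<\alpha<1/10$. There is a constant $C$ depending only on $\cK$, and there are $\e_0>0$ and $L\ge1$ depending only on $\cK$ and $\alpha$, with the following property. Let $0<\e\le\e_0$, and let $E\subset\R^n$ be a closed set containing $0$. Suppose that whenever $x\in E$ and $B(x,r)\subset B(0,2)$, some isometric image $Z(x,r)$ of a cone of $\cK$ satisfies
\begin{equation}\label{hyp}
D_{x,r}(E,Z(x,r))\le\e .
\end{equation}
Then there is a homeomorphism $f$ of $\R^n$ such that
\begin{gather}
|f(x)-x|\le\alpha\quad\text{for }x\in\R^n,\label{near}\\
f\text{ takes }Z(0,2)\text{ to }E\text{ on }B(0,3/2),\label{takes}\\
L^{-1}|x-y|^{1+C\e^2}\le|f(x)-f(y)|\le L|x-y|^{1-C\e^2}\quad\text{for }x,y\in B(0,3/2).\label{holder}
\end{gather}
If the cones of $\cK$ are polyhedral, this holds with $\alpha=C\e$ and $L=1+C\e$, for all $\e\le\e_0(\cK)$.
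\end{theorem}

By (\ref{near}) and (\ref{takes}), the image of $Z(0,2)\cap B(0,3/2)$ lies between $E\cap B(0,1)$ and $E\cap B(0,2)$. Thus the case of the plane, the $Y$ and the $T$ in $\R^3$ is Theorem 1.1 of \cite{DDT}, with $\e^2$ instead of $\e$ in the exponents.

\begin{remark}
The power $\e^2$ is optimal. The von Koch curve built with angles $\e$ is $C\e$-close to a line in every ball centered on it, and has dimension at least $1+c\e^2$. Its product with $\R$ is therefore not locally a H\"older image of a two-dimensional minimal cone with any exponent larger than $2/(2+c\e^2)$.
\end{remark}

\begin{remark}
We cannot drop the assumption that the cones are smoothly conical. The translates of the cone over two tangent circles in $\R^3$ approximate pairs of parallel planes at any distance. Hence the product of a plane with a thin Cantor set satisfies (\ref{hyp}); this set appears in \cite{Z}. Nor can we replace finiteness with compactness: Section \ref{example} gives a compact family of tame cones for which no exponent better than $1-c\e$ is possible.
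\end{remark}

Unlike \cite{DDT} and \cite{LZ}, we do not parameterize the strata of $E$ one after the other. At each scale we build a regularized copy of $E$, and we move each copy to the next by a bi-Lipschitz map of $\R^n$. Where $E$ looks like a cone with a nearby vertex, this map is given by parallel transport in a bundle over a manifold of cones. Its distortion, measured in suitable norms, is then quadratic. Elsewhere we use a general patching argument. Patching is less precise, but each point needs it only at a bounded number of scales.

The scheme that deduces patching from an extension lemma is taken from topology; see Siebenmann \cite{Sie} and the account of Perelman's stability theorem in \cite{K}. Our inductions on the number of invariant directions are forms of Federer's dimension reduction, and the counting of exceptional scales is in the spirit of \cite{CN}. For planes, the quadratic gain and the transport of normal directions by isometries are in \cite{To,DT}.

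Section \ref{statements} states the bi-Lipschitz theorem and the theorem for stable classes. Section \ref{geometry} studies the cones, and Section \ref{scales} shows that $E$ is conical at most scales. Patching is done in Section \ref{patching} and parallel transport in Section \ref{transport}. We construct $f$ in Section \ref{param}, and give the counterexample in Section \ref{example}.

\section{Two further statements}\label{statements}

The first statement extends the bi-Lipschitz criteria of \cite{To,DT} to singular models. Let $\beta(x,r)$ be the infimum of $D_{x,r}(E,Z)$ over the isometric images $Z$ of the cones of $\cK$.

\begin{theorem}\label{bilip}
In Theorem \ref{main}, suppose also that $\sum_{k\ge4}\beta(x,2^{-k})^2\le J$ for every $x\in E\cap B(0,19/10)$. Then $f$ is $Le^{CJ}$-bi-Lipschitz on $B(0,3/2)$.
\end{theorem}

In the second statement the models need not be cones.

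\begin{defn}
A \emph{$\delta$-map at scale $r$} on an open set $U$ is a locally Lipschitz map $\varphi:U\to\R^n$ with $|\varphi(x)-x|\le\delta r$ everywhere and $|D\varphi-I|\le\delta$ almost everywhere. We allow $r$ to be a positive function of $x$.
\end{defn}

For $\delta$ small, a $\delta$-map at scale $r$ on $B(x,r)$ is injective, its image contains $B(x,(1-\delta)r)$, and its inverse is a $2\delta$-map. A $\delta$-map on $\R^n$ is a bi-Lipschitz bijection. A composition of two $\delta$-maps is a $3\delta$-map where it is defined.

For closed sets, $Z_i\to Z$ means that $D_{0,R}(Z_i,Z)\to0$ for every $R$. Every sequence of closed sets has a convergent subsequence, and $D_{x,r}(E,\cdot)$ is lower semicontinuous.

\begin{defn}
A \emph{class of models} is a family $\cM$ of closed subsets of $\R^n$ that contains $\emptyset$ and is closed under translations, dilations and limits (compare \cite{BL}). It is \emph{stable} if, whenever $Z_i\to Z$ in $\cM$, there are $\delta_i\to0$ and, for $i$ large, $\delta_i$-maps at scale $1$ that take $Z$ to $Z_i$ on $B(0,1)$.
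\end{defn}

By invariance, the same then holds on every ball.

\begin{theorem}\label{general}
Let $\cM$ be a stable class of models and let $0<\alpha<1/10$. There is $\e>0$ with the following property. If a closed set $E$ containing $0$ satisfies (\ref{hyp}) with $Z(x,r)\in\cM$ whenever $x\in E$ and $B(x,r)\subset B(0,2)$, then some homeomorphism $f$ of $\R^n$ satisfies (\ref{near}), (\ref{takes}), and
\[
(1-\alpha)|x-y|^{1+\alpha}\le|f(x)-f(y)|\le(1+\alpha)|x-y|^{1-\alpha}\quad\text{for }x,y\in B(0,3/2).
\]
\end{theorem}

Some stability is necessary, because $E$ may itself be a model. We do not have a necessary and sufficient condition, and in this generality we obtain no rate for $\alpha$ in terms of $\e$.

\begin{corollary}\label{compact}
Let $\cK$ be a family of cones. Suppose that every sequence in $\cK$ has a subsequence of the form $h_i(K)$, where $K$ is smoothly conical and the maps $h_i:\R^n\to\R^n$ satisfy $\Lip(h_i-\id)\to0$. Then Theorem \ref{general} applies when the $Z(x,r)$ are translates of cones of $\cK$.
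\end{corollary}

This covers any family of cones whose links are smooth closed submanifolds and form a compact set for the $C^1$ topology. An example is the family of all conical area-minimizing boundaries in $\R^8$, by the standard compactness and regularity theory \cite{Sim}.

\medskip
We fix some conventions. In the \emph{tame case}, $\cK$ is as in Theorem \ref{main}, and $\cM$ consists of $\emptyset$ and all limits of isometric images of cones of $\cK$. The \emph{polyhedral case} is the special case where these cones are polyhedral. Constants $C,c>0$ depend only on $\cM$. The letter $\sigma$ denotes a nondecreasing function, depending only on $\cM$, with $\sigma(\delta)\ge\delta$ and $\sigma(0^+)=0$. Like $C$, it may be increased from one occurrence to the next, and statements that involve $\sigma(\delta)$ are made for $\delta$ small. We write $A^r=\{x:\dist(x,A)<r\}$ and $W=B(0,18/10)$.

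For $x\in W$ and $r\le1/100$,
\begin{equation}\label{allballs}
D_{x,r}(E,Z)\le2\e\quad\text{for some }Z\in\cM.
\end{equation}
Indeed, take $Z=Z(y,2r)$ if there is $y\in E\cap B(x,r)$, and $Z=\emptyset$ otherwise.

If $\cM$ is stable, there is $\Lambda\ge1$ such that for $Z,Z'\in\cM$,
\begin{equation}\label{stab}
\begin{gathered}
\text{if }D_{x,\Lambda r}(Z,Z')\le\delta,\text{ then some $\sigma(\delta)$-map at scale $r$}\\
\text{takes $Z$ to $Z'$ on $B(x,r)$.}
\end{gathered}
\end{equation}
In fact $\Lambda=3$ works. If $D_{0,3}(Z_i,Z_i')\to0$, then along a subsequence $Z_i$ and $Z_i'$ have limits that agree in $B(0,3)$. We compose the map that stability gives on $B(0,2)$ for $Z'_i$ with the inverse of the one for $Z_i$.

\section{Geometric facts about the cones}\label{geometry}

This section concerns the tame case. Set $G=O(n)$ in the polyhedral case and $G=GL(n,\R)$ otherwise.

The \emph{axis} of a cone $K$ is the vector space $V(K)=\{v:K+v=K\}$; note that $V(\emptyset)=\R^n$. The axis of $Y=K+b$ is $V(Y)=b+V(K)$. It is the set of points $z$ such that $Y-z$ is a cone. Put $j(Y)=\dim V(Y)$. If $K$ is smoothly conical, the tangent cone $T_zY=\lim_{t\to\infty}t(Y-z)$ exists for all $z$ and is smoothly conical. Diffeomorphisms act on tangent cones by their differentials. Since $T_zK=\lim_{t\to\infty}(K-tz)$ is invariant under $V(K)$ and under $\R z$,
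\begin{equation}\label{jump}
j(T_zY)>j(Y)\quad\text{when }z\notin V(Y).
\end{equation}

We call the globally subanalytic sets \emph{definable}, and use the following facts \cite{DM}. Semialgebraic sets and subanalytic cones are definable, and so is every set described from definable sets by a first-order formula. A definable set has finitely many connected components. A definable function $h:(0,1)\to[0,1]$ either vanishes near $0$, or satisfies $h(\mu)>\mu^N$ near $0$ for some $N$.

\begin{lemma}\label{structure}
(a) There are finitely many tame cones $K_l$ and a compact set $Q\subset G$ such that each $Z\in\cM$ has the form $MK_l+b$, with $M\in Q$ and $b\in\R^n$.

(b) If $Z_i\to Z$ in $\cM$ and $B$ is a ball, then for $i$ large there are maps that take $Z$ to $Z_i$ on $B$ and tend to the identity in $C^\infty(B)$. In the polyhedral case they can be chosen to be isometries. In particular, $\cM$ is stable.
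\end{lemma}

\begin{proof}
Call the convergence in (b) smooth. Let $K$ be smoothly conical. We claim that there are finitely many cones $K_l$ and a compact set $Q$ such that every sequence $K+b_i$ has a subsequence that converges smoothly to a set as in (a). We use downward induction on $j(K)$; the case $j(K)=n$ is trivial.

Cover the unit sphere of $V(K)^\perp$ by the images of the closed half-size balls of finitely many charts $\Phi$, centered on that sphere and with $D\Phi(0)=I$. The cones $K'$ of these charts are tangent cones of $K$, and $j(K')>j(K)$ by (\ref{jump}).

We may suppose that $b_i\perp V(K)$. If $(b_i)$ has a bounded subsequence, there is nothing to prove. Otherwise write $b_i=-t_iw_i$, with $|w_i|=1$ and $t_i\to+\infty$. Along a subsequence, $w_i=\Phi(y_i)$ for one of our charts, and $y_i\to y$. The maps
\[
v\mapsto t_i\big(\Phi(y_i+v/t_i)-w_i\big)
\]
take $K'-t_iy_i$ to $K+b_i$. They converge in $C^\infty$ on every ball to $D\Phi(y)$, which lies in a fixed compact set. So the claim for $K'$ gives the claim for $K$. The $K_l$ obtained this way are iterated tangent cones of $K$, hence are definable if $K$ is. In the polyhedral case all the charts can be taken to be translations.

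Since $O(n)$ is compact, the claim gives (a). Applied to arbitrary subsequences, it also gives (b) when the $Z_i$ are isometric images of cones of $\cK\cup\{\emptyset\}$. For general $Z_i\in\cM$, we can therefore choose such an image $Z_i'$, and a map that takes $Z_i$ to $Z_i'$ on $B(0,i)$ and is $1/i$-close to the identity in $C^i$. Then $Z_i'\to Z$, and (b) follows by composition.
\end{proof}

The same argument reduces Corollary \ref{compact} to Theorem \ref{general}. Indeed, we can write $h_i(K)+b_i=\tilde h_i(K+b_i')$, where $\tilde h_i(0)=0$ and $\Lip(\tilde h_i-\id)\to0$. The claim applies to $K+b_i'$, and the last paragraph of the proof, with Lipschitz norms in place of $C^i$ norms, shows that the closure of the set of translates is stable.

\medskip
Next we measure how far a small deformation moves a cone $K$. Call a polynomial vector field $\xi$ \emph{tangent} if its local flow in $B(0,1/2)$ preserves $K$. By Nagumo's theorem \cite{N}, this holds exactly when, for each sign,
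\begin{equation}\label{nagumo}
\liminf_{t\to0^+}t^{-1}\dist(x\pm t\xi(x),K)=0\quad\text{for }x\in K\cap B(0,1/2).
\end{equation}
By composing flows we see that the tangent fields form a vector space. This space is preserved by $\xi\mapsto s^{-1}\xi(s\,\cdot)$ for $0<s\le1$, so the homogeneous parts of a tangent field are tangent.

Set $N_0=V(K)^\perp$. Let $N_1$ be a complement, in the Lie algebra of $G$, of the Lie algebra of $\{M\in G:MK=K\}$. For $l\ge2$, let $N_l$ be a complement of the tangent fields among the homogeneous fields of degree $l$. Then $N_0\oplus\dots\oplus N_m$ contains no tangent field other than $0$. Fix a norm on this space.

\begin{lemma}\label{lower}
Given $K$ and $m$, there is $c_m>0$ with the following property. If $\xi\in N_0\oplus\dots\oplus N_m$, $|\xi|\le c_m$, and $|\varphi-\id-\xi|\le c_m|\xi|$ on $B(0,1)$, then
\[
D_{0,1/2}\big(K,\varphi(K\cap B(0,1))\big)\ge c_m|\xi|.
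\]
\end{lemma}

\begin{proof}
Otherwise we find $\xi\ne0$ in this space, $t_i\to0^+$, and maps $\varphi_i=\id+t_i\xi+o(t_i)$ for which the left side is $o(t_i)$. Let $x\in K\cap B(0,1/2)$. Then $\dist(x+t_i\xi(x),K)=o(t_i)$. Also $x=\varphi_i(y_i)+o(t_i)$ for some $y_i\in K$, and this forces $y_i=x-t_i\xi(x)+o(t_i)$. By (\ref{nagumo}) $\xi$ is tangent, a contradiction.
\end{proof}

Let $\cO$ be the disjoint union of the different orbits $G\cdot K_l$. Each orbit is a quotient of $G$ by a closed subgroup, hence a smooth manifold. Let $\cC$ be the set of cones in $\cM$. It is closed for the convergence of sets, and lies in the compact subset $\bigcup_lQ\cdot K_l$ of $\cO$. On that compact set the two topologies agree, because a continuous injection of a compact space is an embedding. So $\cC$ is compact in $\cO$. Note that $V(K)$ depends smoothly on $K\in\cO$.

\begin{lemma}\label{rigid}
Let $Y,Y'\in\cM$ have axes that meet $\overline B(0,1/2)$, and suppose that $D_{0,1}(Y,Y')\le\delta\le c$. Then $Y'$ is the image of $Y$ by an affine map, with linear part in $G$, which is $C\delta$-close to the identity on $B(0,1)$.
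\end{lemma}

\begin{proof}
First suppose that $Y$ and $Y'$ agree in $B(0,1)$, and let $b\in V(Y)\cap\overline B(0,1/2)$. Then $j(Y)=j(T_bY')\ge j(Y')$. By symmetry equality holds, so $b\in V(Y')$ by (\ref{jump}), and $Y=Y'$.

By compactness of $\cC$, it follows that for $\delta$ small we can write $Y=K+b$ and $Y'=K'+b'$, with $(K',b')$ as close to $(K,b)$ in $\cO\times\R^n$ as we wish. An affine change of variables of bounded distortion reduces us to $Y=K_l$, with $C\delta$ in place of $\delta$. Then $Y'=e^{\xi_1}K_l+\xi_0$ for a small $\xi_0+\xi_1\in N_0\oplus N_1$, and Lemma \ref{lower} gives $|\xi_0+\xi_1|\le C\delta$.
\end{proof}

As a consequence,
\begin{equation}\label{linear}
\text{in the polyhedral case, (\ref{stab}) holds with $\sigma(\delta)=C\delta$ and some $\Lambda$.}
\end{equation}
Otherwise there are $Z_i,Z_i'$ with $\delta_i=iD_{0,i}(Z_i,Z_i')\to0$, such that no $i\delta_i$-map takes $Z_i$ to $Z_i'$ on $B(0,1)$. We may assume that both sequences tend to $Z=K+b$. By Lemma \ref{structure}, $Z_i$ and $Z_i'$ agree in $B(0,8+8|b|)$ with images of $Z$ by isometries that tend to the identity. Lemma \ref{rigid}, applied to these images in $B(0,4+4|b|)$, gives a contradiction for $i$ large.

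The last lemma of this section says that a model which is close to a cone gets closer to a cone at a smaller scale. Set $\kappa=0$ in the polyhedral case and $\kappa=1/8$ otherwise.

\begin{lemma}\label{decay}
The following holds for all small enough $\mu>0$. If $Z,Y\in\cM$ satisfy $\dist(0,V(Y))\le\mu$, $D_{0,1}(Z,Y)\le\mu$ and $j(T_0Z)=j(Y)$, then
\[
D_{0,\mu}(Z,T_0Z)\le\kappa D_{0,1}(Z,Y).
\]
\end{lemma}

\begin{proof}
Suppose that there are counterexamples $(Z_i,Y_i,\mu_i)$ with $\mu_i\to0$. Write $\delta_i=D_{0,1}(Z_i,Y_i)$ and $\Delta_i=D_{0,\mu_i}(Z_i,T_0Z_i)>\kappa\delta_i$.

The condition $MK_l+b\in\cM$ on $(M,b)$ is first-order, so $\cM$ is a definable family. Hence the supremum of $\min(1,D_{0,\mu}(Z,T_0Z))$ over all counterexamples with a given $\mu$ is a definable function of $\mu$. It does not vanish near $0$, so we can choose our counterexamples with
\begin{equation}\label{poly}
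\Delta_i\ge\mu_i^N .
\end{equation}

Along a subsequence, $Y_i\to K\in\cC$ with $j(K)=j(Y_i)$, and $Z_i$ tends to a set that agrees with $K$ in $B(0,1)$. Lemma \ref{structure} gives maps $\Phi_i\to\id$ in $C^\infty$ that take $K$ to $Z_i$ on $B(0,1)$. The axis of the tangent cone of $K$ at $\Phi_i^{-1}(0)$ has dimension $j(T_0Z_i)=j(K)$, so $\Phi_i^{-1}(0)\in V(K)$ by (\ref{jump}). After precomposing with a small translation along $V(K)$, we have $\Phi_i(0)=0$. In the polyhedral case $\Phi_i$ is now linear, so $\Delta_i=0$, a contradiction.

In the general case, apply the linear maps $D\Phi_i(0)^{-1}\to I$ to $Z_i$, $Y_i$ and $\Phi_i$. Now $D\Phi_i(0)=I$, $T_0Z_i=K$, $D_{0,1/2}(Z_i,Y_i)\le C\delta_i$, and $\Delta_i\le CD_{0,2\mu_i}(Z_i,K)$. Fix $m>4N$. In the rest of the proof, constants may depend on $m$ and $K$.

For $l=2,\dots,m$ in turn, precompose $\Phi_i$ with the time-one flow of minus the tangent part of its Taylor term of degree $l$. These flows preserve $K$, tend to the identity, and leave the terms of lower degree alone. We arrive at
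\[
\Phi_i(x)=x+\xi_{i,2}(x)+\dots+\xi_{i,m}(x)+O(|x|^{m+1})\quad\text{on }B(0,1/2),
\]
uniformly in $i$, with $\xi_{i,l}\in N_l$ tending to $0$.

Set $s=\mu_i^{1/4}$. The axis of $Y_i/s$ passes within $C\mu_i/s\to0$ of the origin. So there are $\xi_{i,0}\in N_0$ and $\xi_{i,1}\in N_1$, tending to $0$, such that $P_i(x)=e^{\xi_{i,1}}x+\xi_{i,0}$ maps $Y_i/s$ onto $K$. On $B(0,1)$,
\[
P_i(\Phi_i(sx)/s)=x+\xi_i(x)+O(|\xi_i|^2+s^m),\qquad \xi_i=\xi_{i,0}+\xi_{i,1}+\sum_{l=2}^ms^{l-1}\xi_{i,l}.
\]
This map takes $K$ to $P_i(Z_i/s)$, which is $C\delta_i/s$-close to $K$ in $B(0,1)$. Either $|\xi_i|\le Cs^m$, or Lemma \ref{lower} applies and gives $|\xi_i|\le C\delta_i/s$. Therefore
\[
\Delta_i\le C\sum_{l=2}^m\mu_i^{l-1}|\xi_{i,l}|+C\mu_i^m\le C\frac{\mu_i}{s}|\xi_i|+C\mu_i^m\le C\mu_i^{1/2}\delta_i+C\mu_i^{m/4}.
\]
For $i$ large this is incompatible with (\ref{poly}) and $\Delta_i>\delta_i/8$.
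\end{proof}

\section{The conical scales of $E$}\label{scales}

We stay in the tame case, with $E$ as in Theorem \ref{main}. Fix $\mu\le1$ as in Lemma \ref{decay}, and set $\lambda=\mu/4$ and $r_k=\lambda^k/100$ for $k\ge0$. For $x\in W$, let
\begin{align*}
e_k(x)&=\min\{D_{x,r_k}(E,Z):Z\in\cM\},\\
\gamma_k(x)&=\min\{D_{x,r_k}(E,Y):Y\in\cM,\ \dist(x,V(Y))\le r_{k+1}/10\},
\end{align*}
where we replace $\gamma_k(x)$ with $1$ if it exceeds $1$. The minima exist by compactness. By (\ref{allballs}), $e_k(x)\le2\e$. The number $\gamma_k(x)$ can be large, but we now show that this rarely happens.

\begin{lemma}\label{dynamics}
If $\e$ is small enough, then for each $x\in W$ there are numbers $d_k\in[\gamma_k(x),1]$ such that
\begin{equation}\label{rec}
d_{k+1}\le4\kappa d_k+Ce_k(x)
\end{equation}
for all $k\ge0$, with at most $C$ exceptions.
\end{lemma}

\begin{proof}
We use small thresholds $\tau_0\le\dots\le\tau_n$, chosen starting from $\tau_n$. Say that $Y\in\cM$ is \emph{admissible at $k$} if $\dist(x,V(Y))\le r_k/5$ and $D_{x,r_k}(E,Y)\le\tau_{j(Y)}$. Suppose that $Y_k$ is admissible at $k$. Write $j=j(Y_k)$, $d=D_{x,r_k}(E,Y_k)$ and $e=e_k(x)$.

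\emph{First case: $\dist(x,V(Y_k))\le r_{k+1}/10$.} Then $\gamma_k(x)\le d$. Let $Z$ realize $e_k(x)$. In $B(x,9r_k/10)$ the sets $Z$ and $Y_k$ are $(d+e)r_k$-close. By Lemma \ref{structure}(b), we have (\ref{stab}) with $\Lambda=3$ and a smooth map. So, if $\tau_n$ and $\e$ are small, some diffeomorphism takes $Y_k$ to $Z$ on $B(x,r_k/4)$ and moves points by less than $r_{k+1}/10$. It sends the point of $V(Y_k)$ nearest to $x$ to a point $z$ with $|z-x|\le r_{k+1}/5$ and $j(T_zZ)=j$.

Set $Y_{k+1}=z+T_zZ$. Lemma \ref{decay} applies in $B(z,r_k/2)$ and gives $D_{z,2r_{k+1}}(Z,Y_{k+1})\le2\kappa(d+e)$. Hence
\begin{equation}\label{step}
D_{x,r_{k+1}}(E,Y_{k+1})\le4\kappa(d+e)+e/\lambda .
\end{equation}
Since $4\kappa\le1/2$, this is at most $\tau_j$ if $\e$ is small compared to $\tau_0$. So $Y_{k+1}$ is admissible at $k+1$, with the same $j$.

\emph{Second case: $\dist(x,V(Y_k))>r_{k+1}/10$.} Then $j<n$. We claim that, given $\tau_{j+1}$, we can choose $\tau_j$ and $N$ so that some $Y_{k'}$ with $j(Y_{k'})>j$ is admissible at some $k'\in(k,k+N]$. Otherwise take counterexamples with $\tau_j=1/i$ and $N=i$, rescaled so that $B(x,r_k)=B(0,1)$. The models subconverge to some $Y\in\cM$ with $j(Y)=j$ and $0\notin V(Y)$, and the rescaled sets $E_i$ tend to $Y$ in $B(0,1)$. Choose $l\ge1$ with $D_{0,2\lambda^l}(Y,T_0Y)\le\tau_{j+1}/4$. Then $D_{0,\lambda^l}(E_i,T_0Y)\le\tau_{j+1}$ for $i$ large. Since $j(T_0Y)>j$ by (\ref{jump}), this is a contradiction.

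The same compactness argument, starting from (\ref{allballs}), gives an admissible model at some $k\le N$ if $N$ is large and $\e$ is small. We start from there and follow the two rules. The second case occurs at most $n$ times, so the first case occurs at all but $C$ indices $k$. At these indices set $d_k=D_{x,r_k}(E,Y_k)$, and at the others set $d_k=1$. By (\ref{step}), (\ref{rec}) holds whenever the first case occurs at both $k$ and $k+1$.
\end{proof}

\begin{corollary}\label{count}
There is a constant $C_1$ such that for $C_1\e\le\eta\le1$, $x\in W$ and $m\ge0$,
\[
\#\{k:\gamma_k(x)\ge\eta\}\le N_\eta,\qquad\sum_{k\le m,\ \gamma_k(x)<\eta}\gamma_k(x)^2\le b_\eta+C\sum_{k\le m}e_k(x)^2,
\]
with $N_\eta=C\log(2/\eta)$ and $b_\eta=C$. In the polyhedral case we can take $N_\eta=C$ and $b_\eta=C\eta^2$.
\end{corollary}

\begin{proof}
After $l$ consecutive applications of (\ref{rec}) we have $d_k\le2^{-l}+C\e$, which gives the first bound. For the second, sum the inequalities $d_{k+1}^2\le\frac12d_k^2+Ce_k(x)^2$, adding $1$ to the right side at each exception. In the polyhedral case, (\ref{rec}) says that $\gamma_{k+1}(x)\le Ce_k(x)<\eta$ for all but $C$ indices.
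\end{proof}

\section{Coverings and patching}\label{patching}

In this section $\cM$ is any stable class. In the polyhedral case, every function $\sigma$ below can be taken of the form $\sigma(\delta)=C\delta$. This comes from (\ref{linear}) and from one choice that we point out in Lemma \ref{extension}; all the other steps only compose these functions or multiply them by constants.

Let $\cM_k$ be the set of models that are invariant under the translations of some $k$-dimensional vector space. Consider the following extension property.
\begin{itemize}
\item[$(P_k)$] Let $Z\in\cM_k$, $A\subset\R^n$ and $r>0$. If a $\delta$-map at scale $r$ takes $Z$ to $Z$ on $A^r$, then it agrees on $A$ with a $\sigma(\delta)$-map at scale $r$ that takes $Z$ to $Z$ on $\R^n$.
\end{itemize}
We first show that $(P_k)$ allows us to patch local maps, even at a variable scale. Let $\rho\ge0$ be a $\frac1{10}$-Lipschitz function on $\R^n$. For $A\subset\{\rho>0\}$ and $0<t\le1$, set $A[t]=\bigcup_{x\in A}B(x,t\rho(x))$.

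\begin{lemma}\label{patch}
Assume $(P_k)$. Let $X,Y\subset\R^n$ and $A,A_0\subset\{\rho>0\}$. Suppose that for each $x\in A$ there are $Z\in\cM_k$ and two $\delta$-maps at scale $\rho(x)$ on $B(x,\rho(x))$, one taking $X$ to $Z$ and the other taking $Y$ to $Z$. Let $\varphi_0$ be a $\delta$-map at scale $\rho$ that takes $X$ to $Y$ on $A_0[1]$. Then there is a $\sigma(\delta)$-map at scale $\rho$ that takes $X$ to $Y$ on $(A\cup A_0)[c]$ and agrees with $\varphi_0$ on $A_0$.
\end{lemma}

\begin{proof}
Choose a maximal family of balls $B_i=B(x_i,\rho(x_i))$, $x_i\in A$, such that the $\frac1{100}B_i$ are disjoint. The balls $\frac1{10}B_i$ cover $A$. Balls $B_i$ that meet have comparable radii, so we can split the indices into $N=N(n)$ sets $I_1,\dots,I_N$, each of which gives disjoint balls $B_i$. Set
\begin{equation}\label{Am}
t_m=10^{-m},\qquad A_m=A_{m-1}\cup\bigcup_{i\in I_m}\tfrac1{10}B_i .
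\end{equation}
We construct $\sigma(\delta)$-maps $\varphi_m$ at scale $\rho$ that take $X$ to $Y$ on $A_m[t_m]$, with $\varphi_m=\varphi_{m-1}$ on $A_{m-1}[t_m]$.

Let $i\in I_m$, and let $a$ and $b$ be the maps that take $X$ and $Y$ to $Z$ on $B_i$. Put $U=A_{m-1}[t_m]\cap\frac12B_i$ and $r=t_m\rho(x_i)/2$. Then $U^{2r}\subset A_{m-1}[t_{m-1}]\cap\frac34B_i$. So $b\circ\varphi_{m-1}\circ a^{-1}$ is a $\sigma(\delta)$-map at scale $r$ that takes $Z$ to $Z$ on $a(U)^r$. By $(P_k)$ it agrees on $a(U)$ with a $\sigma(\delta)$-map $\vartheta$ that takes $Z$ to $Z$ on $\R^n$. The map $b^{-1}\circ\vartheta\circ a$ takes $X$ to $Y$ on $\frac12B_i$, and equals $\varphi_{m-1}$ on $U$.

Define $\varphi_m$ by this formula on each $\frac12B_i$, $i\in I_m$, and by $\varphi_{m-1}$ on $A_{m-1}[t_m]$. These open sets cover $A_m[t_m]$, and the definitions agree on the overlaps. The map $\varphi_N$ has the required properties.
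\end{proof}

\begin{lemma}\label{extension}
Property $(P_k)$ holds for $0\le k\le n$.
\end{lemma}

\begin{proof}
We use downward induction on $k$. We may take $r=1$. Let $Z$ be invariant under a space $V$ of dimension $k$, and let $\varphi$ be the given map. Choose a Lipschitz cutoff $\chi$, equal to $1$ on $A^{3/4}$ and to $0$ outside $A^{7/8}$, and set
\[
\psi_0=\id+\chi\,\pi_V(\varphi-\id),
\]
where $\pi_V$ is the orthogonal projection onto $V$. This is a $C\delta$-map that takes $Z$ to $Z$ on $\R^n$. If $k=n$ we are done. Otherwise we replace $\varphi$ with $\varphi\circ\psi_0^{-1}$ and $\delta$ with $C\delta$. Now $\varphi$ is defined on $A^{1/2}$, and $\varphi(x)-x\perp V$. Since $\psi_0(A)\subset A^{1/8}$, it is enough to extend the restriction of $\varphi$ to $A^{1/8}$.

Let $\eta>0$ be small; in the polyhedral case take $\eta=0$. Say that a ball $B$ \emph{splits} if some $h:B\to\R^n$ with $\Lip(h-\id)\le\eta$ takes $Z$ to an element of $\cM_{k+1}$. Let $s(x)$ be the supremum of the radii $s\le1/10$ such that $B(x,s)$ splits. Every ball inside a splitting ball splits, so $s$ is $1$-Lipschitz. We claim that there is $C_\eta$ such that, if $\delta\le C_\eta^{-2}$,
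\begin{equation}\label{pinned}
|\varphi(x)-x|\le C_\eta\delta\,s(x)\quad\text{for }x\in A^{1/4}.
\end{equation}

Suppose that this fails with $C_\eta=i$, for data $Z_i,V_i,\varphi_i,x_i$ and $\delta_i\le i^{-2}$. Set $R_i=|\varphi_i(x_i)-x_i|/(i\delta_i)$, so that $s(x_i)<R_i\le1/i$. Rescale so that $B(x_i,R_i)$ becomes $B(0,1)$. Then
\[
|\varphi_i(y)-y-i\delta_iv_i|\le\delta_i|y|\quad\text{on }B(0,i/4),
\]
for some unit vector $v_i\perp V_i$. We may assume that $Z_i\to Z_\infty$, $V_i\to V_\infty$ and $v_i\to v$. For $t\in\R$, the iterates of $\varphi_i$ of order $\lfloor t/(i\delta_i)\rfloor$ converge locally uniformly to the translation by $tv$. They take $Z_i$ to $Z_i$, so $Z_\infty$ is invariant under $V_\infty\oplus\R v$. Thus $Z_\infty\in\cM_{k+1}$. By stability, or by Lemma \ref{structure}(b) when $\eta=0$, the ball $B(0,2)$ splits for $Z_i$ when $i$ is large. This contradicts $s(x_i)<R_i$, and proves (\ref{pinned}).

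Set $\rho=s/10$ and $\Omega=\{\rho>0\}$. For $x\in\Omega$ the ball $B(x,\rho(x))$ splits. After translating the model so that $h(x)=x$, the map $h$ is an $\eta$-map at scale $\rho(x)$. By (\ref{pinned}), $\varphi$ is a $10C_\eta\delta$-map at scale $\rho$ on $A^{1/4}\cap\Omega$. Apply Lemma \ref{patch} with $(P_{k+1})$, with $X=Y=Z$, and with $\Omega$ and $A^{1/8}\cap\Omega$ in the roles of $A$ and $A_0$. We get a $\delta'$-map $\psi$ at scale $\rho$ that takes $Z$ to $Z$ on $\Omega$, where $\delta'=\sigma(\eta+10C_\eta\delta)$.

Extend $\psi$ by the identity outside $\Omega$. By (\ref{pinned}), $\psi=\varphi$ on all of $A^{1/8}$. Moreover $\psi-\id$ is $\delta'$-Lipschitz on $\R^n$. This is clear along a segment $[x,y]\subset\Omega$. If $[x,y]$ contains a zero of $\rho$, then
\[
|\psi(x)-x|+|\psi(y)-y|\le\delta'(\rho(x)+\rho(y))\le\delta'|x-y|.
\]
In the polyhedral case $\delta'\le C\delta$. In general, $\delta'\to0$ if we let $\eta$ tend to $0$ slowly enough with $\delta$.
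\end{proof}

So Lemma \ref{patch} is available for $\cM_0=\cM$. We shall use it through the next two lemmas.

\begin{defn}
A set $X$ is a \emph{$\delta$-copy of $E$ in $B(x,r)$} if there are $Z\in\cM$ with $D_{x,r}(E,Z)\le\delta$ and a $\delta$-map at scale $r$ that takes $X$ to $Z$ on $B(x,r)$.
\end{defn}

Then $X$ is also a $(\delta/t)$-copy of $E$ in every ball of radius $tr$ inside $B(x,r)$.

\begin{lemma}\label{maps}
Let $X$ and $Y$ be $\delta$-copies of $E$ in $B(x,r)$ for all $x\in A$. Let $\varphi$ be a $\delta$-map at scale $r$ that takes $X$ to $Y$ on $A_0^r$, where $A_0$ may be empty. Then there is a $\sigma(\delta)$-map at scale $r$ on $\R^n$ that takes $X$ to $Y$ on $A$ and agrees with $\varphi$ on $A_0$.
\end{lemma}

\begin{proof}
For $x\in A$, the models $Z$ and $Z'$ attached to $X$ and $Y$ satisfy $D_{x,r/2}(Z,Z')\le4\delta$. By (\ref{stab}), both $X$ and $Y$ are taken to $Z'$ by $\sigma(\delta)$-maps on $B(x,r/(4\Lambda))$. Lemma \ref{patch}, with $\rho=r/(4\Lambda)$, gives a map $\psi$ on $(A\cup A_0)^{cr}$. Take $\id+\chi(\psi-\id)$, where $\chi$ is a $C/r$-Lipschitz cutoff equal to $1$ on $A\cup A_0$ and to $0$ outside $(A\cup A_0)^{cr/2}$.
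\end{proof}

\begin{lemma}\label{sets}
Suppose that for each $x\in A$ some $Z\in\cM$ satisfies $D_{x,r}(E,Z)\le\delta$. Let $X_0$ be a $\delta$-copy of $E$ in $B(x,r)$ for all $x\in A_0$. Then there is a set that agrees with $X_0$ on $A_0$ and is a $\sigma(\delta)$-copy of $E$ in $B(x,cr)$ for all $x\in A$.
\end{lemma}

\begin{proof}
Take $B_i$, $I_m$, $A_m$ and $t_m$ as in (\ref{Am}), with $\rho=r$. Let $Z_i$ be the model given in $B_i$. We construct sets $X_m$ that are $\sigma(\delta)$-copies of $E$ in $B(x,t_mr)$ for all $x\in A_m$.

For $i\in I_m$, both $X_{m-1}$ and $Z_i$ are $\sigma(\delta)$-copies of $E$ in the balls of radius $t_mr$ centered on $U_i=A_{m-1}^{5t_mr}\cap\frac34B_i$. Lemma \ref{maps} gives a $\sigma(\delta)$-map $h_i$ on $\R^n$ that takes $X_{m-1}$ to $Z_i$ on $U_i$. Let $X_m$ agree with $h_i^{-1}(Z_i)$ in $\frac34B_i$ for $i\in I_m$, and with $X_{m-1}$ elsewhere. Then $X_m=X_{m-1}$ in $A_{m-1}^{5t_mr}$, which takes care of the points $x\in A_{m-1}$. For $x\in\frac1{10}B_i$ we use $h_i$ and $Z_i$. The set $X_N$ is the one we want.
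\end{proof}

\section{A deformation near the axes}\label{transport}

We return to the tame case and to the notation of Sections \ref{geometry} and \ref{scales}. For $K\in\cO$, let $\pi_K$ and $\pi_K^\perp$ be the orthogonal projections onto $V(K)$ and $V(K)^\perp$. Consider the smooth vector bundle over $\cO$
\[
\cN=\{(K,u):K\in\cO,\ u\in V(K)^\perp\},
\]
and its subset $\Sigma=\{(K,u)\in\cN:u\in K\}$.

\begin{lemma}\label{bundle}
There are a smooth positive definite quadratic form $q$ on the fibers of $\cN$, and a linear connection $\nabla$ whose parallel transport preserves both $q$ and $\Sigma$. In the polyhedral case we can take $q(u)=|u|^2$.
\end{lemma}

\begin{proof}
Consider the orbit $G/H$ of a cone $K=K_l$, where $H=\{M\in G:MK=K\}$. Over this orbit, $\cN$ is the bundle associated with the principal $H$-bundle $G\to G/H$ and the action of $H$ on $\R^n/V(K)$. The subset $\Sigma$ corresponds to the invariant set $K/V(K)$.

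The group $H$ is definable, so it has finitely many components. Such a Lie group has a compact subgroup $H_c$ with $H/H_c$ diffeomorphic to a Euclidean space \cite[Chapter XV]{H}. A bundle with Euclidean fibers has a smooth section, so our principal bundle reduces to $H_c$ \cite[Chapter I, \S5]{KN}. Take an $H_c$-invariant scalar product on $\R^n/V(K)$ and any principal connection on the reduced bundle. When $G=O(n)$, take $H_c=H$ and the Euclidean product on $V(K)^\perp$.
\end{proof}

To $Y=K+b\in\cM$ we attach the map $F_Y(y)=(K,\pi_K^\perp(y-b))$ from $\R^n$ to $\cN$. Thus $Y=F_Y^{-1}(\Sigma)$. We shall average such maps. Embed $\cO$ in a Euclidean space, and let $\Pi_0$ be a smooth retraction of a neighborhood of $\cO$ onto $\cO$. Then $\Pi(P,u)=(\Pi_0P,\pi_{\Pi_0P}^\perp u)$ is a retraction onto $\cN$. All this commutes with translations and dilations of $\R^n$, so norms of maps are computed below in units where $r_k=1$.

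Let $\eta\ge C_1\e$ be small, and set
\[
S_k=\{x\in W:\gamma_k(x)<\eta\},\qquad\rho_k=r_{k+1}/100 .
\]
For $x\in S_k$, let $Y_{x,k}$ realize $\gamma_k(x)$.

Fix $k$. Choose a maximal $\rho_k$-separated set $\{x_i\}$ in $\R^n$, and a smooth partition of unity $\{\theta_i\}$ subordinate to the balls $B(x_i,2\rho_k)$, with the usual bounds on the derivatives. When $x_i\in S_k^{10\rho_k}$, let $Y_i$ minimize $D_{x_i,r_k/2}(E,Y)$ among the $Y\in\cM$ with $\dist(x_i,V(Y))\le r_{k+1}/5$.

If $x\in S_k$ and $|x-x_i|<10\rho_k$, then $Y_{x,k}$ is a competitor, so $D_{x_i,r_k/2}(E,Y_i)\le2\gamma_k(x)$. By Lemma \ref{rigid} in $B(x,r_k/4)$, the affine maps $F_{Y_i}$ and $F_{Y_{x,k}}$ are $C\gamma_k(x)$-close in $B(x,r_k)$. Hence
\[
F_k=\Pi\Big(\sum_i\theta_iF_{Y_i}\Big)
\]
is a well-defined smooth map from $S_k^{8\rho_k}$ to $\cN$, and
\begin{equation}\label{C2}
\|F_k-F_{Y_{x,k}}\|_{C^2(B(x,8\rho_k))}\le C\gamma_k(x)\quad\text{for }x\in S_k .
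\end{equation}

Set $X_k=F_k^{-1}(\Sigma)$. We claim that
\begin{equation}\label{copy}
X_k\text{ is a $C\eta$-copy of $E$ in $B(y,\rho_k)$ for all }y\in S_k^{7\rho_k}.
\end{equation}
Write $F_k(y)=(K(y),u(y))$ and $Y_{x,k}=K_0+b$. Choose a smooth local section $K\mapsto M(K)\in G$ with $M(K)K_0=K$ and $M(K_0)=I$; its bounds are uniform because $\cC$ is compact. Then
\[
y\mapsto b+\pi_{K_0}(y-b)+M(K(y))^{-1}u(y)
\]
takes $X_k$ to $Y_{x,k}$ on $B(x,8\rho_k)$. It would be the identity if $F_k$ were $F_{Y_{x,k}}$, so it is a $C\eta$-map by (\ref{C2}). This proves (\ref{copy}).

For any map $F=(K,u)$ with values in $\cN$, write $\pi=\pi_K$ and $p=y-u$, and let $\nabla u$ be the covariant derivative of $u$ along $K$. With $F=F_k$, define for $y\in S_k^{8\rho_k}$ and $w\in\R^n$
\begin{equation}\label{norm}
\|w\|_{k,y}^2=|\pi\,\partial_wp|^2+q(\nabla_wu).
\end{equation}
For a map $F_Y$ we have $\pi\,\partial_wp=\pi w$ and $\nabla_wu=\pi^\perp w$. So (\ref{C2}) gives
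\begin{equation}\label{equiv}
\Big|\log\frac{\|w\|_{k,y}}{|w|}\Big|\le\begin{cases}C&\text{in general,}\\ C\eta&\text{in the polyhedral case.}\end{cases}
\end{equation}
The next lemma is the source of the exponent $\e^2$.

\begin{lemma}\label{flow}
Let $S=S_k\cap S_{k+1}$. There is a smooth $C\eta$-map $\varphi_k$ at scale $r_k$ that takes $X_k$ to $X_{k+1}$ on $S^{4\rho_{k+1}}$, such that for $x\in S$, $y\in B(x,4\rho_{k+1})$ and $w\ne0$,
\begin{equation}\label{quad}
\Big|\log\frac{\|D\varphi_k(y)w\|_{k+1,\varphi_k(y)}}{\|w\|_{k,y}}\Big|\le C\big(\gamma_k(x)^2+\gamma_{k+1}(x)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in S$, $Y=Y_{x,k}$ and $\gamma=\gamma_k(x)+\gamma_{k+1}(x)$. The axes of $Y$ and $Y_{x,k+1}$ pass within $r_{k+1}/10$ of $x$. By Lemma \ref{rigid} in $B(x,r_{k+1}/2)$, $F_{Y_{x,k+1}}$ is $C\gamma$-close to $F_Y$. Therefore
\[
F(y,t)=\Pi\big((1-t)F_k(y)+tF_{k+1}(y)\big)
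\]
is well defined on $S^{8\rho_{k+1}}\times[0,1]$. By (\ref{C2}), it is $C\gamma$-close to $F_Y$ in $C^2$ on $B(x,8\rho_{k+1})\times[0,1]$.

Let $K,u,p,\pi$ now refer to $F$. Consider the $\R^n$-valued $1$-form $\Theta=\pi\,dp+\nabla u$ in the variables $(y,t)$. For $F_Y$ it equals $dy$, so $\|\Theta-dy\|_{C^1}\le C\gamma$ on the same set. Hence there is a unique field $v(y,t)\in\R^n$ with $\Theta(v,1)=0$. It does not depend on $x$, and $\|v\|_{C^1}\le C\gamma$ there. Let $\varphi_k$ be the flow of $v$ from time $0$ to time $1$. This is a $C\eta$-map on $S^{4\rho_{k+1}}$.

The two terms of $\Theta$ take their values in $V(K)$ and $V(K)^\perp$. So along each trajectory
\begin{equation}\label{horizontal}
\pi\,\partial_tp=0\quad\text{and}\quad\nabla_tu=0 .
\end{equation}
The second equation and Lemma \ref{bundle} show that $\varphi_k$ takes $X_k$ to $X_{k+1}$.

To prove (\ref{quad}), take $|w|=1$. Evaluate $K,u,p,\pi$ at time $t$ on the trajectory that starts from $y+sw$, and regard them as functions of $(s,t)$. Then $|u|+|\partial_sp|+|\nabla_su|\le C$, and
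\begin{equation}\label{small}
|\partial_tK|+|\partial_sK|+|\partial_t\pi|+|\partial_s\pi|+|\partial_tp|+|\pi^\perp\partial_sp|\le C\gamma,
\end{equation}
because all these quantities vanish for $F_Y$. Let $R$ be the curvature of $\nabla$, which is bounded near $\cC$. By (\ref{horizontal}), $\nabla_t\nabla_su=R(\partial_tK,\partial_sK)u$. Since $\nabla$ preserves $q$, we get
\[
|\partial_t\,q(\nabla_su)|\le C\gamma^2 .
\]
Next, differentiating $\pi\,\partial_tp=0$ gives $\pi\,\partial_s\partial_tp=-(\partial_s\pi)\partial_tp$, and differentiating $\pi^2=\pi$ gives $\pi(\partial_t\pi)\pi=0$. Therefore
\[
\tfrac12\partial_t|\pi\,\partial_sp|^2=\big\langle\pi\,\partial_sp,\ (\partial_t\pi)\pi^\perp\partial_sp-(\partial_s\pi)\partial_tp\big\rangle,
\]
which is $O(\gamma^2)$ by (\ref{small}). Thus $|\pi\,\partial_sp|^2+q(\nabla_su)$ changes by at most $C\gamma^2$ between $t=0$ and $t=1$. At $s=0$ its two end values are the squares of the norms in (\ref{quad}), and these are comparable to $1$ by (\ref{equiv}).
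\end{proof}

\section{The parameterization of $E$}\label{param}

We now prove Theorems \ref{main}, \ref{bilip} and \ref{general} together. In the polyhedral case take $\eta=C_1\e$. In the general tame case, fix $\eta$ small depending on $\alpha$, and assume that $\e\le\eta/C_1$. For Theorem \ref{general} take $\eta=\e$, $\lambda=1/4$, define $r_k$ and $\rho_k$ as before, and set $S_k=\emptyset$; Sections \ref{geometry}, \ref{scales} and \ref{transport} are then not needed.

By (\ref{allballs}), (\ref{copy}) and Lemma \ref{sets}, there is a set $E_k$ that agrees with $X_k$ on $S_k^{7\rho_k}$ and is a $\sigma(\eta)$-copy of $E$ in $B(x,c\rho_k)$ for all $x\in W$. In particular,
\begin{equation}\label{close}
\dist(x,E)\le r_k\ \text{ for }x\in E_k\cap W,\qquad\dist(x,E_k)\le r_k\ \text{ for }x\in E\cap W .
\end{equation}
Each $E_k$ is built directly from $E$, so no error accumulates as $k$ grows.

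Apply Lemma \ref{maps} to $E_k$, $E_{k+1}$ and $\varphi_k$, with $r=c\rho_{k+1}$. We get a $\sigma(\eta)$-map $g_k$ at scale $r_k$ on $\R^n$ that takes $E_k$ to $E_{k+1}$ on $W$, with
\begin{equation}\label{agree}
g_k=\varphi_k\quad\text{on }(S_k\cap S_{k+1})^{2\rho_{k+1}} .
\end{equation}
The same lemma gives a $\sigma(\eta)$-map $f_0$ at scale $r_0$ on $\R^n$ that takes $Z=Z(0,2)$ to $E_0$ on $W$. From now on $\sigma$ is a fixed value of $\sigma(\eta)$ that works for all these maps. It is as small as we wish, and $\sigma\le C\e$ in the polyhedral case.

Set $f_{k+1}=g_k\circ f_k$. The maps $f_k$ converge uniformly to a map $f$, and
\begin{equation}\label{tail}
|f-f_k|\le2\sigma r_k\le\sigma\lambda^k,\qquad|f_k-\id|\le\sigma .
\end{equation}
This gives (\ref{near}).

We pass from $f_k$ to $f$ in the usual way. Let $x\ne y$ and $d=|x-y|$. Suppose that, for some $a\ge0$ and $0\le b\le1$,
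\begin{equation}\label{finite}
\Big|\log\frac{|f_m(x)-f_m(y)|}{d}\Big|\le a+bm\quad\text{for all }m\ge0 .
\end{equation}
Take the least $m\ge0$ with $\lambda^m\le de^{-a-bm}$. Since $\log(1/\lambda)\ge\log4>1$, we have $m\le C(1+a+\log_+(1/d))$. By (\ref{tail}), $|f(x)-f(y)|$ differs from $|f_m(x)-f_m(y)|$ by at most $2\sigma\lambda^m\le2\sigma|f_m(x)-f_m(y)|$. Hence
\begin{equation}\label{limit}
\Big|\log\frac{|f(x)-f(y)|}{d}\Big|\le4\sigma+a+Cb\big(1+a+\log_+(1/d)\big).
\end{equation}

Since $f_0$ and the $g_k$ are $\sigma$-maps on $\R^n$, (\ref{finite}) always holds with $a=b=2\sigma$. So $f$ satisfies the H\"older bounds of Theorem \ref{general}. It is also injective, continuous and proper, hence a homeomorphism of $\R^n$ by invariance of domain.

Let us check (\ref{takes}). By induction, $f_k$ takes $Z$ to $E_k$ on $B(0,16/10)$. Let $x\in B(0,3/2)$. If $x\in Z$, then $f(x)\in E$ by (\ref{close}). Conversely, if $f(x)\in E$, then (\ref{close}) gives $y_k\in E_k$ with $y_k\to f(x)$. For $k$ large, $x_k=f_k^{-1}(y_k)$ lies in $B(0,16/10)$, hence in $Z$. Since $f(x_k)\to f(x)$, we get $x_k\to x$, and so $x\in Z$. This completes the proof of Theorem \ref{general}.

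\medskip
It remains to improve (\ref{finite}) in the tame case. Let $z\in B(0,17/10)$, and set $z_k=f_k(z)$ and $x=f(z)\in W$. For almost every $z$, $f_0$ is differentiable at $z$ and each $g_k$ is differentiable at $z_k$. If $\sigma$ is small enough, (\ref{tail}) gives $|z_k-x|<\rho_{k+1}$.

Call $k$ \emph{good} if $x\in S_k\cap S_{k+1}$. By Corollary \ref{count}, at most $2N_\eta$ indices are not good. At each of these, $Dg_k(z_k)$ changes the logarithm of the length of a vector by at most $2\sigma$. The good indices form at most $2N_\eta+1$ intervals. For $k$ good, $g_k=\varphi_k$ near $z_k$ by (\ref{agree}), so we can add the estimates (\ref{quad}) along each interval. The intermediate norms $\|\cdot\|_{k,z_k}$ cancel, and (\ref{equiv}) is needed only at the two ends. With the second bound of Corollary \ref{count}, we obtain
\begin{equation}\label{derivative}
\Big|\log\frac{|Df_m(z)w|}{|w|}\Big|\le a_\eta+C\sum_{k\le m}e_k(f(z))^2\quad\text{for }w\ne0 .
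\end{equation}
Here $a_\eta$ depends only on $\cK$ and $\eta$, and $C$ does not depend on $\eta$. In the polyhedral case, $a_\eta\le C(\sigma+\eta)\le C\e$.

The set $f_m(B(0,3/2))$ lies in the convex set $B(0,16/10)$, whose preimage lies in $B(0,17/10)$. So (\ref{derivative}) bounds the Lipschitz constants of both $f_m$ and its inverse: on $B(0,3/2)$,
\begin{equation}\label{Lm}
f_m\text{ is bi-Lipschitz with constant }\exp\Big(a_\eta+C\sup_{x\in W}\sum_{k\le m}e_k(x)^2\Big).
\end{equation}
Since $e_k\le2\e$, (\ref{finite}) holds on $B(0,3/2)$ with $a=a_\eta+C\e^2$ and $b=C\e^2$. For $d\le3$ we have $\log_+(1/d)\le2+\log(1/d)$, so (\ref{limit}) gives (\ref{holder}). In the polyhedral case it gives $L\le1+C\e$. Theorem \ref{main} is proved.

For Theorem \ref{bilip}, let $x\in W$ and let $y$ be a point of $E$ nearest to $x$. If $r_k\le|x-y|$, then $e_k(x)=0$ because $\emptyset\in\cM$. Otherwise $y\in B(0,19/10)$ and $e_k(x)\le4\beta(y,2^{-l})$, where $2r_k\le2^{-l}<4r_k$. Different values of $k$ give different values of $l$, so $\sum_ke_k(x)^2\le16J$. We conclude by letting $m\to\infty$ in (\ref{Lm}). \qed

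\section{The case of a continuous family of cones}\label{example}

When the cones can be deformed along a loop, each turn around the loop may stretch $E$ by a definite factor. The following example shows that this does happen.

\begin{proposition}
There is a family $\cK$ of tame cones in $\R^8$, whose links form a compact family of smooth two-dimensional tori, with the following property. For each small $\e$ there is a closed set $E\ni0$ which is $C\e$-close to a cone of $\cK$ in every ball, and for which the following holds. Let $K\in\cK$, and let $f$ be a homeomorphism from an open subset of $K$ onto a neighborhood of $0$ in $E$ such that, for some $L$ and some $a\ge0$,
\[
L^{-1}|x-y|^{1+a}\le|f(x)-f(y)|\le L|x-y|^{1-a}.
\]
Then $a\ge\e/10$.
\end{proposition}

\begin{proof}
Let $\mathbb T=\R^2/\mathbb Z^2$ and $h(\zeta)=(e^{2\pi i\zeta_1},e^{2\pi i\zeta_2})/\sqrt2\in\R^4$. Let $M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, whose eigenvalues are $\nu=(3+\sqrt5)/2$ and $1/\nu$. Let $\iota$ exchange the two factors of $\R^4\times\R^4$. For $t=m+s$, with $m\in\mathbb Z$ and $0\le s\le1$, set
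\[
h_t(\zeta)=\iota^m\Big(\cos\frac{\pi s}2\;h(M^m\zeta),\ \sin\frac{\pi s}2\;h(M^{m+1}\zeta)\Big).
\]
The two definitions at an integer $t$ agree. Each $h_t$ is an analytic embedding of $\mathbb T$ in the unit sphere. The maps $h_t\circ M^{-m}$ with $|t-m|\le2$ form a compact family of embeddings and are uniformly Lipschitz in $t$. The tori $\Gamma_t=h_t(\mathbb T)$ are $2$-periodic in $t$, and we let $\cK$ be the family of cones over them. Put $t(\rho)=\e\log(1/\rho)$ and
\[
E=\{0\}\cup\{\rho\,h_{t(\rho)}(\zeta):\rho>0,\ \zeta\in\mathbb T\}.
\]

Given $B(x,r)$, set $R=|x|+r$ and use the cone over $\Gamma_{t(R)}$. At any radius $\rho$ met in $B(x,r)$, the spherical sections of $E$ and of this cone are at Hausdorff distance at most $C\e\rho\log(R/\rho)\le C\e(R-\rho)\le2C\e r$. This is the required approximation.

Now let $f$ be as in the statement; we may assume that $a\le1/2$. The pair $(\rho,\zeta)$ identifies $E\setminus\{0\}$ with $(0,\infty)\times\mathbb T$. A cone over a torus is not a manifold at its vertex, so $f(0)=0$. Pull back by $f$ a small loop of $E\setminus\{0\}$ that is not null-homotopic, and deform it radially. We find a smooth loop $\ell$ in the link of $K$ such that, for all small $r$, the $\zeta$-coordinate of $f(r\ell)$ has the same class $\omega\in\mathbb Z^2\setminus\{0\}$.

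In what follows, constants may depend on $f$ and $\ell$, but not on $r$. On $f(r\ell)$ we have $L^{-1}r^{1+a}\le\rho\le Lr^{1-a}$. Since $2a/(1-a)\le4a$, we can cut $r\ell$ into at most $Cr^{-4a}$ arcs whose images have diameters at most $cr^{1+a}$, with $c$ as small as we wish. On such an image pick a value of $\rho$, and set $m=\lfloor t(\rho)\rfloor$. Then $M^m\zeta$ stays in a small disk of $\mathbb T$. So the increment $v\in\R^2$ of a lift of $\zeta$ along the image satisfies $|M^mv|\le1$.

Set $m_0=\lfloor t(r)\rfloor$. Then $|m-m_0|\le a\e\log(1/r)+C$. The increments $v$ add up to $\omega$, so
\[
|M^{m_0}\omega|\le Cr^{-4a}\,\nu^{a\e\log(1/r)} .
\]
The contracting direction of $M$ has irrational slope, hence $|M^{m_0}\omega|\ge c\,\nu^{\e\log(1/r)}$. Letting $r\to0$, we get $4a\ge(1-a)\e\log\nu$, and so $a\ge\e/10$.
\end{proof}

Corollary \ref{compact} applies to this family, so $E$ does have a bi-H\"older parameterization. We have not decided whether the exponent $1-C\e^2$ holds for the particular continuous family of Theorem 2.2 in \cite{DDT}.

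\end{document}
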